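\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\din}{d_{\mathrm{in}}}
\newcommand{\dout}{d_{\mathrm{out}}}
\newcommand{\agree}{\mathfrak a}
\newcommand{\G}{\boldsymbol G}
\newcommand{\SIGMA}{\boldsymbol\sigma}
\newcommand{\pr}{\mathbb P}
\newcommand{\ex}{\mathbb E}
\newcommand{\eul}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Lall}{L^{\mathrm{all}}_{\G^*}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}

\begin{document}

\title{Bad minima in the stochastic block model: a short proof}
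\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coja-Oghlan, Krieg, Lawnik and Scheftelowitsch (2024) showed, subject to an assumption on a system of differential equations, that the disassortative block model with three communities has colourings of vanishing loss that are uncorrelated with the ground truth.
We give a short, self-contained proof.
A comparison inequality reduces the problem to the \ER\ graph, and there the differential equations just describe a Markov chain on a single vertex.
We also make two necessary corrections to the statement: its hypothesis has to be weakened to be satisfiable, and its loss has to be measured against balanced colourings.
\hfill{\em MSC: 05C80, 62B10, 68R10}
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

\subsection{Background and motivation}
The stochastic block model hides a partition in a sparse random graph and asks how much of it can be recovered.
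One might hope that any partition of nearly maximal posterior probability resembles the hidden one.
Coja-Oghlan, Krieg, Lawnik and Scheftelowitsch~\cite{CKLS} argued that this hope can fail even where efficient recovery is possible.
The purpose of this paper is to give a simpler proof of their theorem.

Fix $d,\beta>0$ and put
\[
\din=\frac{3d\eul^{-\beta}}{2+\eul^{-\beta}},\qquad
\dout=\frac{3d}{2+\eul^{-\beta}},\qquad
\gamma=\dout-\din>0.
\]
A {\em colouring} is any map from the vertex set $V_n$, of size $n$, to $\{1,2,3\}$.
Draw a colouring $\SIGMA^*$, the {\em ground truth}, uniformly at random.
In the random graph $\G^*$ the edges are independent given $\SIGMA^*$, and $vw$ is present with probability
\begin{equation}\label{eqp}
p_{vw}=\begin{cases}\din/n&\text{if }\SIGMA^*(v)=\SIGMA^*(w),\\ \dout/n&\text{otherwise.}\end{cases}
\end{equation}
Throughout, $n$ is large and `w.h.p.' means with probability tending to one as $n\to\infty$.
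The {\em agreement} of a colouring $\sigma$ is
\[
\agree(\sigma)=-\frac12+\frac3{2n}\max_{\pi\in\mathbb S_3}\big|\{v\in V_n:\SIGMA^*(v)=\pi(\sigma(v))\}\big|.
\]
As predicted in~\cite{Decelle} and proved in~\cite{AS}, agreement $\Omega(1)$ can be achieved in polynomial time once $d$ exceeds the Kesten--Stigum threshold $(2+\eul^{-\beta})^2/(1-\eul^{-\beta})^2$.
For $\beta\geq6$ this threshold is less than $4.03$.

\subsection{Results}
Call a colouring {\em balanced} if each of its classes has size within $n^{5/6}$ of $n/3$.
The ground truth is balanced w.h.p.
The {\em loss} of $\sigma$ is
\begin{equation}\label{eqloss}
L_{\G^*}(\sigma)=\frac1n\log\frac{\max_{\tau\text{ balanced}}\pr[\SIGMA^*=\tau\mid\G^*]}{\pr[\SIGMA^*=\sigma\mid\G^*]}.
\end{equation}

The hypothesis of the theorem concerns differential equations of Achlioptas and Moore~\cite{AM}, with parameters $\alpha>0$ and $\Delta\in\mathbb N$ and unknowns $u_\ell(t),w_\ell(t)$, $0\leq\ell\leq\Delta$.
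Set $u_{\Delta+1}=w_{\Delta+1}=0$ and abbreviate
\begin{equation}\label{eqkappa}
S=\sum_\ell\ell(u_\ell+w_\ell),\quad
R=\sum_\ell\ell^\alpha u_\ell,\quad
\lambda=\frac2{3S}\sum_\ell\ell(\ell-1)u_\ell,\quad
\mu=\frac1R\sum_\ell\ell^{\alpha+1}u_\ell,\quad
\kappa=\frac\mu{1-\lambda}.
\end{equation}
In this notation the system considered in~\cite{CKLS} is
\begin{equation}\label{eqODE}
\frac{\dd w_\ell}{\dd t}=-\frac\kappa S\ell w_\ell,\qquad
\frac{\dd u_\ell}{\dd t}=\frac\kappa S\Big[(\ell+1)\Big(w_{\ell+1}+\frac{u_{\ell+1}}3\Big)-\ell u_\ell\Big]-\frac{\ell^\alpha}Ru_\ell.
\end{equation}
With $D$ a $\Po(d)$ variable conditioned to be at most $\Delta$ and $\phi=d^{-1}\sum_{i>\Delta}i\,\pr[\Po(d)=i]$, it starts from
\begin{equation}\label{eqinit}
w_\ell(0)=\pr[D=\ell](1-\phi)^\ell,\qquad
u_\ell(0)=\sum_{j=1}^{\Delta-\ell}\pr[D=\ell+j]\,\pr[\Bin(\ell+j,\phi)=j].
\end{equation}

\begin{assumption}\label{ass}
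For infinitely many $\Delta$ there are $\alpha,t^*>0$ such that \eqref{eqODE}--\eqref{eqinit} has a non-negative solution on $[0,t^*]$ with $R>0$ and $\lambda<1$ throughout, and with
\begin{equation}\label{eqend}
\sum_\ell\ell(\ell-2)\big(u_\ell(t^*)+w_\ell(t^*)\big)<0.
\end{equation}
\end{assumption}

\begin{theorem}\label{thm_main}
Suppose that $d>0$ satisfies Assumption~\ref{ass}.
Then for every $\beta>0$, w.h.p.\ there is a balanced colouring $\sigma$ with
\[
\agree(\sigma)=o(1)\quad\text{and}\quad L_{\G^*}(\sigma)=o(1),\qquad\text{whereas}\qquad
L_{\G^*}(\SIGMA^*)=\frac{d\beta+o(1)}{4\eul^\beta+2}.
\]
\end{theorem}

The assumption enters the proof only through a property of the \ER\ graph $\G(n,d/n)$.
Thus we obtain the following at no extra cost.

\begin{corollary}\label{cor_ER}
The conclusion of Theorem~\ref{thm_main} holds for every $d>0$ such that $\G(n,d/n)$ is 3-colourable w.h.p.
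\end{corollary}

The theorem of Achlioptas and Moore~\cite{AM}, whose proof involves a numerical computation, states that $\G(n,d/n)$ is 3-colourable w.h.p.\ for all $d\leq4.03$.
So Corollary~\ref{cor_ER} reaches beyond the Kesten--Stigum threshold, and any better bound on the colourability threshold will carry over.
Our proofs do not use their theorem.

Theorem~\ref{thm_main} is the main result of~\cite{CKLS} (Theorem~1.2 of the arXiv version, to which we refer throughout), with two corrections.
First, our hypothesis is weaker.
Assumption~1.1 of~\cite{CKLS} implies ours, but it also demands that $u_\ell(t),w_\ell(t)>\xi>0$ for all $\ell$ and $t$.
Since $u_\Delta(0)=0$, no $d$ meets this demand, and the printed theorem is vacuously true.
We keep the conditions $\lambda<1$ and~\eqref{eqend}, which are the ones that~\cite{CKLS} tests numerically.

Second, \cite{CKLS} takes the maximum in~\eqref{eqloss} over all colourings; let $\Lall$ denote that version of the loss.
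The proof there evaluates the maximum by asserting that a balanced proper colouring maximises the posterior.
This is asymptotically correct among balanced colourings, but an unbalanced proper colouring is exponentially more likely.
In fact, as soon as the hypothesis is made satisfiable, the stated value of the loss is false for $\Lall$.

\begin{corollary}\label{cor_all}
In the setting of Theorem~\ref{thm_main}, w.h.p.
\[
\Lall(\SIGMA^*)-\Lall(\sigma)=\frac{d\beta+o(1)}{4\eul^\beta+2},\qquad\text{but}\qquad
\Lall(\SIGMA^*)\geq\frac{d\beta}{4\eul^\beta+2}+\frac{\gamma\eul^{-2d}}3-o(1).
\]
\end{corollary}

Alternatively, one can keep the definition from~\cite{CKLS} and condition the ground truth on being balanced.
This changes the model by $o(1)$ in total variation and turns $\Lall$ into~\eqref{eqloss} on balanced colourings.
In that model, therefore, Theorem~\ref{thm_main} yields the conclusion of~\cite{CKLS} verbatim.
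We make no claim about the agreement of the unbalanced maximisers of the unconditioned posterior.

\subsection{Further related work}
The only previous proof known to us is that of~\cite{CKLS}.
It runs the list colouring algorithm of~\cite{AM} on $\G^*$ and follows $\Theta(\Delta^3)$ variables by Wormald's method~\cite{Wormald}.
This takes three multi-type branching processes, spectral estimates for their offspring matrices, and an explicit reduction of the large system of equations to~\eqref{eqODE}.
None of these steps is needed below.
On the other hand, our proof is not algorithmic on $\G^*$, and it does not produce the exactly proper colourings behind \cite[Corollary~1.3]{CKLS}.

Our comparison inequality is an instance of the interpolation method of Guerra and Toninelli~\cite{GT} and Franz and Leone~\cite{FL}.
The combinatorial form that we use, based on the equivalence relation of being coloured alike by all optimal colourings, is due to Bayati, Gamarnik and Tetali~\cite{BGT}; see also Salez~\cite{Salez}.
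Huang~\cite{Huang} applied it to bisections.
Closest to Section~\ref{sec_transfer} is the work of Aronow and Lopatto~\cite{AL} on random regular graphs.
They observe that the method applies to any fixed family of cuts, and they balance a cut by passing to two disjoint copies of the random graph.
We use many copies, and compare them with a planted model.

The colouring rules in Section~\ref{sec_ER}, the degree cutoff and the idea of stopping at the Molloy--Reed condition~\eqref{eqend} (see~\cite{MR}) all come from~\cite{AM}.
Attaching independent clocks to half-edges, so that a law of large numbers can replace the differential equations method, is an idea from Janson and Luczak's treatment of the $k$-core~\cite{JL}.

\section{Proof strategy}\label{sec_outline}

\noindent
Let $m(G,\sigma)$ be the number of edges of $G$ that are monochromatic under $\sigma$, and let $m(G)=\min_\sigma m(G,\sigma)$.
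Up to a factor $\eul^{o(n)}$, the posterior probability of a balanced $\sigma$ is proportional to $\exp(-\beta m(\G^*,\sigma))$.
So we need a balanced colouring with $o(n)$ monochromatic edges and agreement $o(1)$.
We find it in two independent steps.

\subsection{Removing the ground truth}
Write $V^*_s=\SIGMA^{*\,-1}(s)$ for the communities.
Call $\sigma$ {\em orthogonal} if
\[
\big||V_s^*\cap\sigma^{-1}(c)|-|V^*_s|/3\big|\leq n^{4/5}\qquad\text{for all }s,c\in\{1,2,3\}.
\]
An orthogonal colouring is balanced and has agreement $O(n^{-1/5})$.

\begin{proposition}\label{prop_transfer}
If $\ex[m(\G(n,d/n))]=o(n)$, then w.h.p.\ there is an orthogonal $\sigma$ with $m(\G^*,\sigma)=o(n)$.
\end{proposition}

The reason is that in a disjoint union of many small \ER\ graphs orthogonality is free, because the colours of each part can be permuted separately.
Interpolation shows that $\G^*$ is no harder to colour than such a union, whatever restriction is placed on the colourings.
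The details are in Section~\ref{sec_transfer}.

\subsection{Independent vertices}
What remains is a statement about the \ER\ graph in which neither balance nor agreement plays a part.

\begin{proposition}\label{prop_ER}
Under Assumption~\ref{ass} we have $\ex[m(\G(n,d/n))]=o(n)$.
\end{proposition}

Instead of deriving~\eqref{eqODE} from an algorithm, we start from the given solution and use it to define a Markov chain on a single vertex.
The vertex receives colours along some of its half-edges, picks a colour that it has not received, and sends that colour out along the others.
The identity $\kappa=\lambda\kappa+\mu$ says that every colour is sent and received at the same rate.
Hence we can run the chain independently at all vertices and create the edges by joining senders to receivers.
Section~\ref{sec_ER} carries this out, and Section~\ref{sec_main} deduces the main results from the two propositions.

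\section{Proof of Proposition~\ref{prop_transfer}}\label{sec_transfer}

\noindent
For a symmetric matrix $p\in[0,1]^{V_n\times V_n}$ let $\G(p)$ contain each edge $vw$, $v\neq w$, independently with probability $p_{vw}$.
For a non-empty set $\Sigma$ of colourings let $m_\Sigma(G)=\min_{\sigma\in\Sigma}m(G,\sigma)$.
Sums over $v,w$ range over ordered pairs.

\begin{lemma}\label{lem_compare}
Suppose that two such matrices satisfy $\sum_{v,w\in C}p_{vw}\leq\sum_{v,w\in C}q_{vw}$ for all $C\subseteq V_n$.
Then for every $\Sigma$,
\[
\ex[m_\Sigma(\G(p))]\leq\ex[m_\Sigma(\G(q))]+\sum_vq_{vv}+\sum_{v,w}(p_{vw}^2+q_{vw}^2).
\]
\end{lemma}

\begin{proof}
Let $\G_t=\G(tp+(1-t)q)$ for $0\leq t\leq1$.
As the expectation is affine in each edge probability,
\begin{equation}\label{eqderiv}
2\frac{\dd}{\dd t}\ex[m_\Sigma(\G_t)]=\sum_{v\neq w}(p_{vw}-q_{vw})\,\ex\big[m_\Sigma(\G_t+vw)-m_\Sigma(\G_t-vw)\big].
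\end{equation}
Write $v\sim w$ if $\sigma(v)=\sigma(w)$ for every $\sigma\in\Sigma$ that attains $m_\Sigma(\G_t)$.
This is an equivalence relation.
The difference in the square brackets is $0$ or $1$.
If $vw$ is not an edge of $\G_t$, it equals $\ind\{v\sim w\}$, because a new edge raises the minimum precisely when it is monochromatic under all minimisers.
Since $vw$ is an edge with probability at most $\max(p_{vw},q_{vw})$, replacing the difference by $\ind\{v\sim w\}$ changes~\eqref{eqderiv} by at most $\sum_{v,w}(p_{vw}^2+q_{vw}^2)$.
Finally, the hypothesis, applied to each equivalence class $C$, gives
\[
\sum_{v\neq w}(p_{vw}-q_{vw})\ind\{v\sim w\}
=\sum_C\sum_{v,w\in C}(p_{vw}-q_{vw})-\sum_v(p_{vv}-q_{vv})\leq\sum_vq_{vv}.
\]
Integrating over $t$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_transfer}]
Condition on $\SIGMA^*$; all estimates will be uniform in it.
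Let $\Sigma$ be the set of orthogonal colourings and define $p$ by~\eqref{eqp}, including on the diagonal.
Split $V_n$ into $k=\lfloor\sqrt n\rfloor$ blocks $B_1,\ldots,B_k$ of sizes $n_j=\sqrt n+O(1)$.
Let $q_{vw}=d/n_j$ if $v,w\in B_j$, and let $q_{vw}=0$ across blocks.
Since $\dout-\gamma/3=d$, two applications of Cauchy--Schwarz yield
\[
\sum_{v,w\in C}p_{vw}=\frac{\dout}n|C|^2-\frac\gamma n\sum_{s=1}^3|C\cap V_s^*|^2
\leq\frac dn|C|^2\leq\sum_{j=1}^k\frac d{n_j}|C\cap B_j|^2=\sum_{v,w\in C}q_{vw}.
\]
Thus Lemma~\ref{lem_compare} applies, and its error terms add up to $dk+d^2k+O(1)=O(\sqrt n)$.

Take an optimal colouring of any outcome of $\G(q)$ and apply an independent uniformly random permutation to the colours of each block.
The resulting $\sigma$ is still optimal.
Each $|V_s^*\cap\sigma^{-1}(c)|$ has mean $|V^*_s|/3$ and variance at most $\sum_jn_j^2=O(n^{3/2})$, so by Chebyshev's inequality $\sigma$ is orthogonal with positive probability.
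Hence $m_\Sigma(\G(q))=m(\G(q))$, and therefore
\[
\ex[m_\Sigma(\G^*)\mid\SIGMA^*]\leq\sum_{j=1}^k\ex[m(\G(n_j,d/n_j))]+O(\sqrt n)=o(n).
\]
The assertion follows from Markov's inequality.
\end{proof}

\section{Proof of Proposition~\ref{prop_ER}}\label{sec_ER}

\noindent
Fix $\Delta,\alpha,t^*$ and a solution as in Assumption~\ref{ass}.
Then $S,R,\kappa$ are fixed positive continuous functions on $[0,t^*]$.
We will prove that
\begin{equation}\label{eqgoal}
m(\G(n,d/n))\leq d\phi n+o(n)\qquad\text{w.h.p.}
\end{equation}
This suffices, because $\phi\to0$ as $\Delta\to\infty$ and because $m(\G(n,d/n))$ is at most the number of edges, whose second moment is $O(n^2)$.

\subsection{A single vertex}
Consider an uncoloured vertex with a list of two or three colours and at most $\Delta$ {\em live} half-edges.
During the time interval $[0,t^*]$ it evolves according to the following rules.
\begin{itemize}
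\item For each colour $c$, each live half-edge is {\em hit by $c$} at rate $\kappa/(3S)$.
It then ceases to be live, and $c$ is removed from the list if present.
If only one colour is left, the vertex takes that colour.
\item While the vertex has two colours on its list and $\ell$ live half-edges, it takes a uniformly random one of these colours at rate $\ell^\alpha/R$.
\item When the vertex takes a colour $c$, its live half-edges are {\em released with tag $c$} and cease to be live.
The process stops.
\end{itemize}

\begin{lemma}\label{lem_vertex}
Start with $\ell$ live half-edges and the full list with probability $w_\ell(0)$, and with $\ell$ live half-edges and a uniformly random list of size two with probability $u_\ell(0)$.
Then the following hold for all $t\leq t^*$.
\begin{enumerate}[(i)]
\item The probability that at time $t$ the vertex is uncoloured and has $\ell$ live half-edges and a list of size three, respectively two, is $w_\ell(t)$, respectively $u_\ell(t)$.
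\item For each $c$, the number of half-edges hit by $c$ up to time $t$ and the number released with tag $c$ up to time $t$ both have mean $\frac13\int_0^t\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
A hit always shortens a list of size three, and it leaves a list of size two intact with probability $1/3$.
So the forward equations for the probabilities in (i) are exactly~\eqref{eqODE}, read as a linear system with the given coefficients $\kappa/S$ and $1/R$.
Uniqueness for linear systems gives (i).

By (i), hits occur at mean rate $(\kappa/S)\cdot S=\kappa$, while by~\eqref{eqkappa} half-edges are released at mean rate
\[
\sum_\ell u_\ell\Big[\frac{2\kappa\ell}{3S}\,(\ell-1)+\frac{\ell^\alpha}R\,\ell\Big]=\lambda\kappa+\mu=\kappa.
\]
The process is symmetric in the three colours, whence (ii).
\end{proof}

\subsection{The initial state}
Let $\theta=-\log(1-d/n)$.
Independently place $\Po(\theta)$ edges between any two vertices and $\Po(\theta/2)$ loops at each vertex.
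The underlying simple graph is $\G(n,d/n)$, so it is enough to prove~\eqref{eqgoal} for this multigraph.
Given its degrees, the multigraph is distributed as a uniformly random pairing of half-edges.
By Chebyshev's inequality, w.h.p.\ there are $dn+o(n)$ half-edges, and $n\pr[\Po(d)=i]+o(n)$ vertices of degree $i$ for each $i\leq\Delta$.
The vertices of degree greater than $\Delta$ then carry $d\phi n+o(n)$ half-edges.

Reveal the partners of these half-edges, and delete the vertices of degree greater than $\Delta$ along with their edges.
The bound~\eqref{eqgoal} allows for all of these edges to be monochromatic.
There remain $N=\Theta(n)$ vertices, whose remaining half-edges are still paired uniformly.
Any bounded number of half-edges of these $N$ vertices are deleted asymptotically independently, each with probability $\phi+o(1)$.
So by~\eqref{eqinit} and Chebyshev's inequality, w.h.p.\ for each $\ell$ there are $Nw_\ell(0)+o(n)$ vertices that have $\ell$ half-edges and lost none, and $Nu_\ell(0)+o(n)$ that have $\ell$ left and lost at least one.
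From now on we condition on such an outcome.

Give each vertex that lost a half-edge an independent uniformly random list of size two, and give the others the full list.
Declare all remaining half-edges live, and run the above process {\em independently} at the $N$ vertices.
Let $X_c(t)$ be the number of half-edges released with tag $c$ minus the number hit by $c$, up to time $t$.
Let $\ell_v$ be the number of live half-edges of $v$ at time $t^*$, and put $Y=\sum_v\ell_v$ and $Z=\sum_v\ell_v(\ell_v-1)$.

\begin{corollary}\label{cor_lln}
There are $r=o(n)$ and a constant $\nu<1$ such that w.h.p.
\begin{equation}\label{eqlln}
\max_c\sup_{t\leq t^*}|X_c(t)|\leq r,\qquad Y\geq NS(t^*)/2,\qquad Z\leq\nu Y.
\end{equation}
\end{corollary}

\begin{proof}
The initial state of a uniformly chosen vertex is within $o(1)$ in total variation of that in Lemma~\ref{lem_vertex}.
All our counts are sums of $N$ independent bounded variables.
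So for fixed $t$ both counts in the definition of $X_c(t)$ equal $\frac N3\int_0^t\kappa+o(n)$ w.h.p.
As they are monotone in $t$ and the limit is continuous, this holds uniformly in $t$.
Likewise $Y/N$ and $Z/N$ converge in probability to $S(t^*)$ and $\sum_\ell\ell(\ell-1)(u_\ell(t^*)+w_\ell(t^*))$.
By~\eqref{eqend}, the second limit is smaller than the first.
\end{proof}

\subsection{Creating the edges}
We now construct the pairing by going through the hits and releases in chronological order.
The construction has no effect on the vertex processes.
Half-edges that are neither live nor paired wait in a {\em pool}.
Released half-edges enter the pool with their tags.
Suppose that a half-edge $y$ is hit by $c$, and that just before there were $a$ live half-edges and $b$ half-edges in the pool.
Before processing any release that this hit causes, we do the following.
\begin{enumerate}[(P1)]
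\item If no member of the pool has tag $c$, then $y$ enters the pool without a tag.
\item Otherwise let $x$ be the first member with tag $c$, in some fixed order.
With probability $a/(a+b-1)$, pair $x$ with $y$.
With the remaining probability perform a {\em swap}: pair $x$ with a uniformly random other member $x'$ of the pool, and let $y$ take over the place of $x'$ in the pool and its tag, if any.
\end{enumerate}
At time $t^*$, pair all unpaired half-edges uniformly at random.

\begin{lemma}\label{lem_uniform}
The resulting pairing is uniformly distributed.
\end{lemma}

\begin{proof}
Condition on the time and colour of a hit and on everything that happened before it.
This determines $a$, $b$, which rule applies and, in case (P2), the half-edge $x$.
Since all live half-edges are hit at the same rate, $y$ is uniform among them.
So in (P2) each of the $a+b-1$ unpaired half-edges other than $x$ becomes the partner of $x$ with probability $1/(a+b-1)$.
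Consequently, for any fixed pairing $M$, the probability that a uniformly random completion of the current partial pairing equals $M$ is a martingale.
Its initial value does not depend on $M$, and the mean of its final value is the probability that we output $M$.
\end{proof}

\begin{lemma}\label{lem_pool}
Given any outcome of the vertex processes that satisfies~\eqref{eqlln}, the pool never has more than $9r$ members, and the expected number of swaps is $o(n)$.
\end{lemma}

\begin{proof}
With or without a swap, the net effect of (P2) on the pool is to remove one member with tag $c$.
Let $J_c(t)$ count the hits by $c$ up to time $t$ to which (P1) applied.
Then the pool has $X_c(t)+J_c(t)$ members with tag $c$ and $\sum_cJ_c(t)$ members without a tag.
Whenever $J_c$ has just increased, no member has tag $c$, because a hit by $c$ only causes releases with other tags.
At such a time $J_c=-X_c\leq r$.
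Hence $J_c\leq r$ at all times, and the size of the pool is $\sum_c(X_c+2J_c)\leq9r$.
As $a\geq Y$, each of the at most $\Delta n$ hits causes a swap with probability at most $9r/Y=o(1)$.
\end{proof}

\subsection{Completing the colouring}
By Lemma~\ref{lem_uniform} it only remains to colour the multigraph that we have constructed.

\begin{proof}[Proof of Proposition~\ref{prop_ER}]
Condition on an outcome of the vertex processes that satisfies~\eqref{eqlln}.
Every vertex that is uncoloured at time $t^*$ still has a list of size at least two, and we will colour it from that list.

Suppose that (P2) pairs $x$ with $y$, and that $x$ obtained its tag $c$ by being released.
Then the vertex of $x$ has colour $c$, while $c$ was struck from the list of the vertex of $y$.
So this edge is not monochromatic.
Any other edge formed by (P2) was created in a swap or contains a half-edge that entered the pool in a swap.
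By Lemma~\ref{lem_pool} there are $o(n)$ such edges w.h.p.
Moreover, at most $9r$ of the edges formed at time $t^*$ involve the pool.

All other edges join two half-edges that are live at time $t^*$.
They form a multigraph $F$ on the uncoloured vertices.
For fixed $j$, any $j$ given disjoint pairs of live half-edges are all present with probability at most $(Y-2j)^{-j}$.
Fix $K\geq2$.
The expected number of cycles of length $j\leq K$ in $F$, including loops and double edges, is at most $Z^j(Y-2j)^{-j}=O(1)$.
The expected number of directed paths with $K$ edges is at most
\[
Y^2Z^{K-1}(Y-2K)^{-K}\leq(1+o(1))\nu^{K-1}\Delta n.
\]
An edge on a cycle either lies on a cycle of length at most $K$ or is the first edge of such a path.
Since $K$ is arbitrary, the expected number of edges of $F$ that lie on cycles is $o(n)$.
Without them $F$ is a forest, which we colour properly from the lists by working outwards from a root in each tree.
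Altogether, w.h.p.\ only $o(n)$ of the constructed edges are monochromatic.
This proves~\eqref{eqgoal}.
\end{proof}

\section{Proofs of the main results}\label{sec_main}

\noindent
The last ingredient is the shape of the posterior.

\begin{fact}\label{fact_post}
There is a number $A(\G^*)$ such that w.h.p., uniformly for all colourings $\tau$,
\[
\log\pr[\SIGMA^*=\tau\mid\G^*]=A(\G^*)-\beta m(\G^*,\tau)+\frac\gamma{2n}\sum_{c=1}^3|\tau^{-1}(c)|^2+O(1).
\]
\end{fact}

\begin{proof}
As the prior is uniform, the posterior is proportional to the likelihood of $\tau$.
Divide the likelihood by the probability of the observed graph under $\G(n,\dout/n)$, which does not depend on $\tau$.
Bichromatic pairs cancel.
Each monochromatic edge contributes a factor $\din/\dout=\eul^{-\beta}$, and each monochromatic non-edge contributes
\[
\frac{1-\din/n}{1-\dout/n}=\exp\big(\gamma/n+O(n^{-2})\big).
\]
W.h.p.\ $\G^*$ has $O(n)$ edges, and then there are $\frac12\sum_c|\tau^{-1}(c)|^2+O(n)$ monochromatic non-edges.
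\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Propositions~\ref{prop_transfer} and~\ref{prop_ER}, w.h.p.\ there is a balanced $\sigma$ with $\agree(\sigma)=o(1)$ and $m(\G^*,\sigma)=o(n)$.
In particular, the minimum of $m(\G^*,\cdot\,)$ over balanced colourings is $o(n)$.
On balanced colourings the quadratic term in Fact~\ref{fact_post} equals $\gamma n/6+o(n)$.
Hence w.h.p.
\[
L_{\G^*}(\tau)=\frac\beta n\,m(\G^*,\tau)+o(1)\qquad\text{for all balanced }\tau.
\]
Thus $L_{\G^*}(\sigma)=o(1)$.
Further, $\SIGMA^*$ is balanced w.h.p., and given a balanced $\SIGMA^*$ the variable $m(\G^*,\SIGMA^*)$ is binomial with mean $(1+o(1))\din n/6$.
Since $\din/6=d/(4\eul^\beta+2)$, we obtain the stated value of $L_{\G^*}(\SIGMA^*)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_ER}]
If $m(\G(n,d/n))=0$ w.h.p., then $\ex[m(\G(n,d/n))]=o(n)$ by Cauchy--Schwarz, as the number of edges has second moment $O(n^2)$.
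This replaces Proposition~\ref{prop_ER} in the preceding proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_all}]
The first assertion holds because $\Lall-L_{\G^*}$ is a constant function.
For the second, note that w.h.p.\ $\G^*$ has $(\eul^{-d}+o(1))n$ isolated vertices.
Obtain $\tau$ from $\sigma$ by giving all of them the colour that $\sigma$ uses least often on them.
Then $m(\G^*,\tau)=m(\G^*,\sigma)$, while one class of $\tau$ has at least $(\frac13+\frac23\eul^{-d}-o(1))n$ vertices.
Consequently $\sum_c|\tau^{-1}(c)|^2\geq(\frac13+\frac23\eul^{-2d}-o(1))n^2$.
Comparing $\tau$ with $\sigma$ in Fact~\ref{fact_post} gives $\Lall(\sigma)\geq\gamma\eul^{-2d}/3-o(1)$, and the second assertion follows from the first.
\end{proof}

\end{document}
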